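# Synthesizing the Lü attractor by parameter switching: the basin of synthesis and a threshold for escape

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine from which initial conditions the Lü attractor can be synthesized by switching between Lorenz and Chen systems. For every periodic scheme with small step $h$, all solutions starting within weighted radius $\kappa/(h\log(1/h))$ approach a small neighborhood of the global Lü attractor and remain there forever. This radius is optimal up to the logarithm: within radius $C/h$, a set of initial conditions of Hausdorff dimension three escapes exponentially to infinity. Thus the switched system has no global attractor, although each component system and their average have one. We find the exact value of the averaged parameter at which this loss of dissipativity begins, and the optimal order of the radius for aperiodic switching.

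## 1 Introduction

The unified chaotic system [2] is

$$
\dot x=a(y-x),\qquad \dot y=rx+cy-xz,\qquad \dot z=xy-bz, \tag{1}
$$

with

$$
a=25p+10,\quad r=28-35p,\quad c=29p-1,\quad b=(8+p)/3,\qquad p\in[0,1].
$$

It gives the Lorenz system at $p=0$, the Lü system at $p=0.8$ and the Chen system at $p=1$.

Using the algorithm of [3], Danca [1] found numerically that rapid switching of $p$ among finitely many values with mean $0.8$ reproduces the Lü attractor. There, dissipativity is inferred from the negative divergence of (1), and global attractors are assumed to exist.

Later work justified the algorithm on finite time intervals [4, 5, 6]. Danca and Fečkan [5] also proved that a given bounded trapping region survives sufficiently fast switching. General averaging theory gives semiglobal conclusions of the same kind [7]: one fixes a bounded set and then takes the step $h$ small enough. For constant parameters, boundedness of the Chen and Lü systems is studied in [8, 9]. These results do not say how large the region of synthesis is for a given $h$, or whether it is the whole space.

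This paper answers both questions. The size of $X=(x,y,z)$ is measured by

$$
\langle X\rangle=(x^4+y^2+z^2)^{1/4}.
$$

- Periodic synthesis is valid for all time if $\langle X(0)\rangle\le \kappa/(h\log(1/h))$. For the Lü attractor it fails at size $C/h$, whichever scheme is used.
- For arbitrary switching whose integrated deviation from the mean is at most $\varepsilon$ on unit intervals, the critical size has exact order $\varepsilon^{-1/2}$.
- Fast periodic switching is dissipative when its mean is below an explicit number $p_c\approx0.07$, and has exponentially growing solutions when its mean is above $p_c$.

We use three known ideas: the pendulum limit of Lorenz-type equations (see [10]), Neishtadt's exponentially accurate averaging [11], and Cantor sets with increasing expansion rates, as in De Simoi's work on Fermi acceleration [12]. All statements concern exact solutions of the switched equation.

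Section 2 proves the synthesis theorem for deterministic and random switching. Section 3 finds the limits of synthesis and applies the results to the Lü attractor.

## 2 Attractor synthesis algorithm

A *signal* is a piecewise continuous function $p:[0,\infty)\to[0,1]$. The quadratic terms of (1) preserve $|X|^2$, so solutions exist for all $t\ge0$ under every signal.

**Notation 1.** Let $\mathcal P_N=\{p_1,\dots,p_N\}\subset[0,1]$ consist of $N\ge2$ distinct values. The *scheme*

$$
[m_1p_1,\dots,m_Np_N] \tag{2}
$$

with step $h$ is the periodic signal that takes the values $p_i$ in turn, for times $m_ih$. The weights $m_i>0$ need not be integers. Put $m=\sum m_i$ and $p^*=\sum m_ip_i/m$.

The *discrepancy* of an arbitrary signal about a value $p^*$ is

$$
\sup_{0\le t-s\le1}\Big|\int_s^t(p-p^*)\Big|.
$$

For (2) it is at most $mh$. The *averaged system* is (1) with $p=p^*$. Its coefficients are starred and its flow is $\varphi^t$. A system is *dissipative* if some ball absorbs every bounded set of initial conditions. The letter $C$ denotes positive constants, which may depend on the scheme but not on $h$.

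**Theorem 2.** *The averaged system has a global attractor $A_{p^*}$. There are $\kappa,C>0$ and a function $\eta(\varepsilon)\to0$ as $\varepsilon\to0$ with the following property. Let $\varepsilon$ be small, and suppose that either*

*a) the signal is the scheme (2) with step $h=\varepsilon$, and $\langle X(0)\rangle\le\kappa/(h\log(1/h))$; or*

*b) the signal has discrepancy at most $\varepsilon$, and $\langle X(0)\rangle\le\kappa\varepsilon^{-1/2}$.*

*Then for all $t\ge C\log(1/\varepsilon)$ and $s\ge0$,*

$$
\operatorname{dist}(X(t),A_{p^*})\le\eta(\varepsilon),\qquad |X(t+s)-\varphi^s(X(t))|\le C\varepsilon e^{Cs}. \tag{3}
$$

To study solutions of size $L$, replace $(x,y,z)$ by $(Lx,L^2y,L^2z)$. Then (1) becomes

$$
\dot X=LF_a(X)+(-ax,cy,-bz)+L^{-1}(0,rx,0),\qquad F_a=(ay,-xz,xy). \tag{4}
$$

Every $F_a$ preserves $y^2+z^2$. The field $F_{a^*}$ also preserves

$$
u=a^*z-x^2/2.
$$

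We first show that a small modification of $u$ is almost preserved under periodic switching.

**Lemma 3.** *Fix the scheme (2) and a ball in $\mathbb R^3$. If $\mu=hL$ is small, there is a function $H(t,X)$, Lipschitz in $t$, such that on this ball*

$$
\|H(t,\cdot)-u\|_{C^1}\le C\mu,\qquad |\partial_tH+LF_{a(t)}\cdot\nabla H|\le CLe^{-1/(C\mu)}.
$$

*Proof.* We carry out Neishtadt's iteration, which needs no smoothness in time. The field $Y_g=(0,y,z)\times\nabla g$ is Hamiltonian for the Poisson bracket $\{f,g\}=\nabla f\cdot Y_g$. In the time $\sigma=t/h$, the equation $\dot X=LF_{a(t)}$ reads

$$
dX/d\sigma=\mu Y_{Z+W},\qquad Z=u,\quad W=(a-a^*)z.
$$

Here $Z$ is independent of $\sigma$, and $W$ is $m$-periodic with mean zero.

For any such pair, let $\Phi^s_\sigma$ be the flow of $\mu Y_\chi$, where $\chi=\int_0^\sigma W$. The periodic change of variables $\Phi^1_\sigma$ transforms the Hamiltonian into

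$$
Z\circ\Phi^1_\sigma+\int_0^1\big(W\circ\Phi^1_\sigma-W\circ\Phi^s_\sigma\big)\,ds.
$$

Split this into its mean $Z_+$ and its oscillating part $W_+$.

Suppose that $Z,W$ are analytic and $|W|\le w$ on a complex ball. If $C\mu w/d\le d$, Cauchy's estimate gives, on the ball with radius reduced by $2d$,

$$
|\Phi^1_\sigma-\mathrm{id}|\le \frac{C\mu w}{d},\qquad
|Z_+-Z|+|W_+|\le \frac{C\mu w}{d}\Big(\sup|\nabla Z|+\frac wd\Big). \tag{5}
$$

The supremum is over the ball with radius reduced by $d$.

Start from a ball whose radius exceeds the given one by $6$, and take one step with $d=1$. This gives $|Z_1-u|+|W_1|\le C_0\mu/2$. In subsequent steps take $d=D\mu$, with $D$ a large constant. We claim that

$$
|Z_j-Z_{j-1}|+|W_j|\le C_0\mu2^{-j}.
$$

Indeed, these bounds up to index $j$ imply $|\nabla Z_j|\le\sup|\nabla u|+C_0/D$ and $w/d\le C_0/D$. For large $D$, (5) then gives the next bound.

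After $n=\lfloor1/(2D\mu)\rfloor$ steps, the radius has decreased by at most $3$. The composite change of variables is $\Psi_\sigma=\mathrm{id}+O(\mu)$. By Cauchy's estimate it has an inverse near the given ball, and $H=Z_n\circ\Psi_\sigma^{-1}$ is $O(\mu)$-close to $u$ in $C^1$. Its derivative in the time $t$ along $LF_{a(t)}$ is $L\{Z_n,W_n\}\circ\Psi_\sigma^{-1}=O(L2^{-n})$. ∎

**Lemma 4.** *There are $C_1,T,L_0>1$ and $\kappa\in(0,1)$ with the following property. Let $L\ge L_0$ and $\langle X(t_0)\rangle\le L$. Suppose that the signal either is (2) with $hL\log L\le\kappa$, or has discrepancy at most $\kappa L^{-2}$. Then*

$$
\langle X(t)\rangle\le C_1L\ \text{ on }[t_0,t_0+T],\qquad \langle X(t_0+T)\rangle\le L/2.
$$

*Proof.* The absolute constants $C_1,T$ are specified at the end. If no $\kappa,L_0$ work, there is a sequence of counterexamples with $\kappa\to0$ and $L\to\infty$. Shift $t_0$ to $0$ and rescale as in (4). Stop each solution at time $T$, or earlier if $\langle X\rangle$ reaches $C_1$.

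*Step 1: integral identities.* In both cases there is $H=u+o(1)$ in $C^1$ with

$$
\partial_tH+LF_{a(t)}\cdot\nabla H=o(1).
$$

In the first case this is Lemma 3. In the second, take $H=u+Lxy\int_0^t(a-a^*)$ and use $F_a\cdot\nabla u=-(a-a^*)xy$.

Moreover, $\dot X=O(L)$ and the discrepancy is $o(1/L)$. Integration by parts therefore gives $\int_0^t(p-p^*)q(X)=o(1)$ for every polynomial $q$.

For the rest of the proof we drop the stars and put

$$
v=ay,\qquad Q=a^2(y^2+z^2),\qquad \beta=a-b/2>0,\qquad \gamma=a-c.
$$

Differentiating $H$, $Q$ and $axy/L$ along (4), we obtain, uniformly up to the stopping time,

$$
\begin{aligned}
u(t)-u(0)&=\int_0^t(-bu+\beta x^2)+o(1),\\
Q(t)-Q(0)&=\int_0^t\big(2(b+c)v^2-2bQ\big)+o(1),\\
0&=\int_0^t\big(v^2-ux^2-x^4/2\big)+o(1).
\end{aligned}
$$

*Step 2: passage to the limit.* Extend all functions as constants after the stopping time. Along a subsequence, the stopping times converge to some $t_\infty$, the functions $u,Q$ converge uniformly, and $x^2,x^4,v^2$ converge weak-* in $L^\infty$. Denote these last three limits by bars. Almost everywhere on $(0,t_\infty)$,

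$$
\dot u=-bu+\beta\overline{x^2},\qquad \overline{v^2}=u\overline{x^2}+\overline{x^4}/2. \tag{6}
$$

For $G=(Q-u^2)/2$, the identities give

$$
G=\tfrac12\overline{v^2}+\tfrac12u\overline{x^2}+\tfrac18\overline{x^4}
=\overline{v^2}-\tfrac18\overline{x^4},\qquad
\dot G=-\gamma\overline{v^2}-\tfrac b2u\overline{x^2}+\tfrac\beta2\overline{x^4}. \tag{7}
$$

*Step 3: decay of the limit.* Set

$$
w=37e^{-bt},\qquad U=u+w,\qquad V=(G+w^2)/U.
$$

Since $|u(0)|\le36$ and $\dot U=-bU+\beta\overline{x^2}$, we have $U(0)\ge1$ and $U>0$. Before passing to the limit,

$$
G+w^2-Ux^2/2=v^2/2+(x^2-2w)^2/8+w^2/2\ge0.
$$

Taking limits in this inequality, and in its product with $x^2$, gives $2V\ge\overline{x^2}$ and $2V\overline{x^2}\ge\overline{x^4}$. By (7),

$$
U\dot V=-(\gamma-\tfrac b2)\overline{v^2}+\tfrac b8\overline{x^4}-bw^2-\beta\big(V\overline{x^2}-\tfrac12\overline{x^4}\big).
$$

From (6) and $u>-w$,

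$$
\overline{x^4}/2\le\overline{v^2}+w\overline{x^2}\le\overline{v^2}+\overline{x^4}/4+w^2,
$$

so $\overline{x^4}\le4(\overline{v^2}+w^2)$. For $p^*\in[0,1]$ we have $\gamma-b\ge4$ and $b>2$. Consequently

$$
U\dot V\le-(\gamma-b)\overline{v^2}-\tfrac b2w^2\le-(G+w^2),
$$

that is, $\dot V\le-V$. Also $\dot U\le-bU+2\beta V$. Thus $U,V\le Ce^{-t}$, and hence $|u|+\sqrt Q\le Ce^{-t}$, with absolute constants.

*Step 4: conclusion.* Since $\langle X\rangle^2\le3(|u|+\sqrt Q)$, at the stopping times we have $\limsup\langle X\rangle\le C_2e^{-t_\infty/2}$, with $C_2\ge1$ absolute. Choose $C_1=2C_2$, and $T$ such that $C_2e^{-T/2}<1/2$. Then late members of the sequence are not stopped early and satisfy $\langle X(T)\rangle<1/2$. This is a contradiction. ∎

*Proof of Theorem 2.* For $p\equiv p^*$, Lemma 4 applies to every $L\ge L_0$. The averaged system is therefore dissipative and has a global attractor.

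Under a) or b), the lemma applies to every $L$ between $L_0$ and the stated bound on $\langle X(0)\rangle$. Iterating it shows that, after a time $O(\log(1/\varepsilon))$, the solution stays in $\mathcal B=\{\langle X\rangle\le C_1L_0\}$. Averaged solutions starting in $\mathcal B$ are uniformly bounded.

Subtract the two integral equations and integrate the term containing $p-p^*$ by parts. Gronwall's inequality gives the second estimate in (3). Now choose $s=\log(1/\varepsilon)/(2C)$. Then

$$
\operatorname{dist}(X(t+s),A_{p^*})\le C\sqrt\varepsilon+\sup_{X'\in\mathcal B}\operatorname{dist}(\varphi^s(X'),A_{p^*}).
$$

The right side is independent of $t$ and tends to zero with $\varepsilon$. ∎

The random algorithm of [1] is covered for exponentially long times.

**Corollary 5.** *Let the values of $p$ on successive steps of length $h$ be independent and identically distributed, with mean $p^*$. For every bounded set and every $\delta>0$ there are $t_1,\alpha>0$ with the following property. For small $h$, with probability at least $1-e^{-\alpha/h}$, all solutions starting in that set are within $\delta$ of $A_{p^*}$ throughout $[t_1,e^{\alpha/h}]$.*

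*Proof.* Fix $\varepsilon$ so small that Theorem 2 b) covers the set and $\eta(\varepsilon)\le\delta$. Put $\alpha=\varepsilon^2/5$. On a block of at most $1/h$ consecutive steps, Hoeffding's inequality bounds the probability of $|\int(p-p^*)|>\varepsilon/2$ by $2e^{-\varepsilon^2/(2h)}$. There are $O(h^{-2}e^{\alpha/h})$ such blocks before time $e^{\alpha/h}$. With the stated probability, the discrepancy up to this time is therefore at most $\varepsilon$. Continue the signal by $p^*$ and apply the theorem. ∎

**Remark 6.** i) A delayed start extends Theorem 2 to every initial condition. Hold $p=p_1$ until the solution enters the region in a) or b), which it does by Lemma 4, and then begin switching.

ii) Slow switching is dissipative. Indeed, Lemma 4 applied to each constant $p_i$ shows that a sufficiently long interval halves the size of every large solution.

## 3 Lü attractor synthesis and its limits

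The behavior far from the origin is governed by the pendulum $\theta'=\xi$, $\xi'=-\sin\theta$, with energy

$$
\nu=\xi^2/4+\sin^2(\theta/2).
$$

Let $K(\nu)$ and $E(\nu)$ be the complete elliptic integrals with parameter $\nu$. The oscillations, $0<\nu<1$, are

$$
\sin(\theta/2)=\sqrt\nu\,\operatorname{sn}(\psi/\omega),\qquad
\xi=2\sqrt\nu\,\operatorname{cn}(\psi/\omega),\qquad
\psi'=\omega(\nu)=\frac{\pi}{2K(\nu)}. \tag{8}
$$

Note that $d\omega/d\nu<0$. The time average of $\sin^2\theta=4\nu\operatorname{sn}^2\operatorname{dn}^2$ is

$$
s(\nu)=\frac43\Big(1-\nu+(2\nu-1)\frac{E(\nu)}{K(\nu)}\Big).
$$

This tends to $0$ at both ends of $(0,1)$, and $s(1/2)=2/3$. It therefore has a maximum $s_*=s(\nu_*)\in[2/3,1)$. Define

$$
\lambda=(b^*+c^*)s_*-b^*=\frac{(5+88p^*)s_*-8-p^*}{3},\qquad
p_c=\frac{8-5s_*}{88s_*-1}. \tag{9}
$$

Then $\lambda$ has the sign of $p^*-p_c$, and $1/29<p_c\le14/173$. Tabulated values of $E$ and $K$ give $s_*\approx0.72$ and $p_c\approx0.07$; the proofs do not use these decimals.

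**Theorem 7.** *Fix any scheme (2).*

*a) If $p^*<p_c$, the switched system is dissipative for every $h>0$. If $p^*\ge p_c$, every solution satisfies $\limsup_{t\to\infty}t^{-1}\log|X(t)|\le\lambda$.*

*b) If $p^*>p_c$ and $0<\lambda'<\lambda$, there is $C$ such that, for all sufficiently small $h$, the set*

$$
\Big\{X(0):\ \langle X(0)\rangle\le C/h,\quad \liminf_{t\to\infty}t^{-1}\log|X(t)|\ge\lambda'\Big\}
$$

*has Hausdorff dimension three.*

### 3.1 The upper bound on growth

*Proof of Theorem 7 a).* First, the long-time average of $\sin^2\theta$ is at most $s_*$ on every pendulum orbit. It vanishes on equilibria and separatrices. On a rotation, the time density is proportional to $(2\nu-1+\cos\theta)^{-1/2}$. In its expansion in powers of $\cos\theta$, the even powers have positive coefficients and nonnegative integrals against $\cos2\theta$, while the odd powers contribute zero. Hence the average of $\sin^2\theta$ on a rotation is at most $1/2$.

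Fix $h$. On an interval where $p$ is constant, write $y=-\rho\sin\theta$ and $z-r=\rho\cos\theta$. For $\rho\ge1$, uniformly in $x$,

$$
\dot\rho/\rho=(b+c)\sin^2\theta-b+O(1/\rho),\qquad
\dot\theta=x+O(1),\qquad \dot x=-a\rho\sin\theta-ax. \tag{10}
$$

In particular, if $\rho$ is initially large, it remains large for a whole period.

At any given instant, freeze $\Omega=(x^2+a\rho)^{1/2}$, rescale time by $\Omega$, and use the variables $\xi=x/\Omega$ and $g=a\rho/\Omega^2$. On bounded intervals of the new time, (10) is an $O(1/\Omega)$ perturbation of

$$
\theta'=\xi,\qquad \xi'=-g\sin\theta,\qquad g'=0.
$$

The initial point lies in the compact set $\{\xi^2+g=1,\ g\ge0\}$. Every limiting orbit has average of $\sin^2\theta$ at most $s_*$, including those with $g=0$, where the average is $1/2$.

Let $\delta>0$. Each point of this compact set has a neighborhood and a finite time over which the average is below $s_*+\delta$, also for small perturbations of the equation. Take a finite subcover. For large $\rho$, we can then fill the switching interval by consecutive subintervals with average below $s_*+\delta$, leaving a remainder of length $O(\rho^{-1/2})$.

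Put $R=(y^2+z^2)^{1/2}$, so that $|R-\rho|\le28$. The coefficients are affine in $p$, and $b+c>0$. Summing over one period shows that, for every $\delta>0$,

$$
R(t+mh)\le e^{(\lambda+\delta)mh}R(t)\qquad(t=0,mh,2mh,\dots)
$$

whenever $R(t)$ exceeds a constant depending on $\delta$ and $h$. In all cases, $1+R$ grows by at most a fixed factor during a period, because $\dot\rho\le C(1+\rho)$. Both assertions follow for $R$. They follow for $x$ from $d|x|/dt\le-a(|x|-R)$. ∎

### 3.2 Escaping solutions

We select solutions whose phases at the switching times keep the pendulum energy near $\nu_*$. Choose a compact interval $J\subset(0,1)$, with $\nu_*$ in its interior, such that

$$
(b^*+c^*)\min_Js-b^*>\lambda'. \tag{11}
$$

Constants may now depend on $J$. On an interval where $p=p_i$, write

$$
x=\sqrt a\,e^\ell\xi,\qquad y=-e^{2\ell}\sin\theta,\qquad z=e^{2\ell}\cos\theta.
$$

Then (1) is exactly

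$$
\begin{aligned}
2\dot\ell&=(b+c)\sin^2\theta-b-r\sqrt a\,e^{-\ell}\xi\sin\theta,\\
\dot\theta&=\sqrt a\,e^\ell\xi+(b+c)\sin\theta\cos\theta-r\sqrt a\,e^{-\ell}\xi\cos\theta,\\
\dot\xi&=-\sqrt a\,e^\ell\sin\theta-(a+\dot\ell)\xi.
\end{aligned} \tag{12}
$$

In the coordinates $I=(\ell,\nu)$ and $\psi$ given by (8), this becomes

$$
\dot I=O(1),\qquad \dot\psi=\sqrt a\,e^\ell\omega(\nu)+O(1). \tag{13}
$$

The $O(1)$ terms and their first derivatives are bounded for $\ell\ge0$ and $\nu$ near $J$.

**Lemma 8.** *Let $h$ be small, $\nu_0\in J$ and $\Lambda=he^{\ell_0}\ge1$. The flow $(I_0,\psi_0)\mapsto(I_1,\psi_1)$ of (13) over the time $\tau=m_ih$ satisfies*

$$
|I_1-I_0|\le Ch,\qquad
2(\ell_1-\ell_0)=\tau\big[(b+c)s(\nu_0)-b+O(h+\Lambda^{-1})\big]. \tag{14}
$$

*With $f=\ell+\log\omega(\nu)$, its differential satisfies*

$$
\begin{gathered}
d\psi_1=\tau\dot\psi(\tau)\big[df(I_0)+O(h|dI_0|)\big]+O(|d\psi_0|),\\
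|dI_1|\le C(|dI_0|+|d\psi_0|),
\end{gathered} \tag{15}
$$

*where $C^{-1}\Lambda\le\tau\dot\psi(\tau)\le C\Lambda$.*

*Proof.* By (13), $I$ changes by $O(h)$. Since $e^{-\ell_0}\le h$, we have $\dot\psi=\sqrt a\,e^{\ell_0}\omega(\nu_0)(1+O(h))$. The average of $\sin^2\theta$ over each full turn of $\psi$ is thus $s(\nu_0)+O(h)$. The incomplete turn lasts $O(\tau/\Lambda)$. This proves (14).

Next use $\psi$ as the independent variable. The right side of the equation for $dI/d\psi$ and its $I$-derivative are $O(e^{-\ell_0})$, and the $\psi$-interval has length $O(he^{\ell_0})$. By Gronwall's inequality, the variation of $I$ at fixed $\psi$ is

$$
dI_0+O\big(h|dI_0|+e^{-\ell_0}|d\psi_0|\big). \tag{16}
$$

The function $S=1/\dot\psi$ satisfies $\partial_IS=-S(\nabla f(I_0)+O(h))$. Differentiating $\tau=\int_{\psi_0}^{\psi_1}S\,d\psi$ gives

$$
S_1\,d\psi_1-S_0\,d\psi_0
=\tau\big[df(I_0)+O(h|dI_0|+e^{-\ell_0}|d\psi_0|)\big],
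$$

where $S_0,S_1$ are the endpoint values. This is the first formula in (15). The second follows by adding $(dI/d\psi)\,d\psi_1$ to (16). ∎

At a switch from $p_i$ to $p_{i+1}$ (indices are cyclic), $\ell$ and $\theta$ are unchanged, while $\xi$ is multiplied by $\sqrt{a_i/a_{i+1}}$. The new energy is

$$
\nu^+=\nu_1+(a_i/a_{i+1}-1)k,\qquad
k=\xi^2/4=\nu_1\operatorname{cn}^2(\psi_1/\omega). \tag{17}
$$

Let $J_i$ be the closed interval with center $\nu_*-\zeta a_i$ and radius $\delta=\frac\zeta6\min_j|a_j-a_{j+1}|$. Fix $\zeta>0$ so small that all $J_i\subset J$ and $100\zeta<\min J$.

An *admissible arc of type $i$* is a $C^1$ graph $(\ell(\nu),\nu,\psi(\nu))$ over $J_i$, in the coordinates belonging to $p_i$, with

$$
\Big|\frac{d\ell}{d\nu}\Big|\le\frac12\min_J\Big|\frac{d\log\omega}{d\nu}\Big|,\qquad
\Big|\frac{d\psi}{d\nu}\Big|\le B. \tag{18}
$$

Its *size* is the minimum of $he^\ell$ on the arc. The maximum is at most a constant multiple of the size.

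**Lemma 9.** *There are $B,\Lambda_0,C\ge1$ such that the following holds for small $h$. Every admissible arc of type $i$ and size $\Lambda\ge\Lambda_0$ contains at least $\Lambda/C$ closed subarcs, separated in $\nu$ by at least $1/(C\Lambda)$. The flow over time $m_ih$, followed by the switch, maps each of them onto an admissible arc of type $i+1$, with*

$$
\Lambda/C\le|d\nu^+/d\nu|\le C\Lambda.
$$

*Proof.* By (18), $|df/d\nu|$ is bounded above and away from zero along the arc. If $h$ is small and $\Lambda_0$ is large in terms of $B$, then (15) gives

$$
\Lambda/C\le|d\psi_1/d\nu|\le C\Lambda,\qquad |dI_1/d\psi_1|\le C(1+B)/\Lambda. \tag{19}
$$

We may thus parametrize the image by $\psi_1$, which makes at least $\Lambda/C$ full turns.

In the first quarter of each turn, $k$ goes from $\nu_1$ to $0$. Consider the range

$$
\zeta a_{i+1}/2\le k\le2\zeta a_{i+1}.
$$

It lies in $[5\zeta,70\zeta]$, away from both $0$ and $\nu_1$, so $\partial_\psi k\le-1/C$ there. By (19), the image crosses this range monotonically, and on the crossing

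$$
C^{-1}\le|d\nu^+/d\psi_1|\le C. \tag{20}
$$

Once $\Lambda_0$ is large, this constant does not depend on $B$.

By (17), the values of $\nu^+$ at the ends of the crossing are

$$
\nu_1+\tfrac12\zeta(a_i-a_{i+1})\quad\text{and}\quad \nu_1+2\zeta(a_i-a_{i+1}).
$$

By (14), $\nu_1$ stays within $2\delta$ of the center of $J_i$. Since $\zeta|a_i-a_{i+1}|\ge6\delta$, the values of $\nu^+$ on the crossing cover $J_{i+1}$. Keep the part lying over $J_{i+1}$.

The new angle $\psi^+$ is a fixed smooth function of $(\nu_1,\psi_1)$ on the relevant compact set. Hence (19) and (20) bound $|d\psi^+/d\nu^+|$ by a constant independent of $B$, provided $\Lambda_0\ge1+B$. Take $B$ to be this constant. Also $d\ell_1/d\nu^+=O(1/\Lambda)$, so (18) holds for large $\Lambda_0$.

The parts kept in different turns are at least $\pi$ apart in $\psi_1$. The separation and expansion bounds now follow from (19) and (20). ∎

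*Proof of Theorem 7 b).* Start with an arc over $J_1$ on which $\ell,\psi$ are constant and $2\Lambda_0\le he^\ell\le3\Lambda_0$. Its points satisfy $\langle X\rangle\le C/h$.

Take $\Lambda_0$ large and $h$ small. By (11) and (14), along a solution that follows admissible arcs, $2\ell$ increases by at least $\lambda'mh$ in each full period. Within a period $\ell$ changes by only $O(h)$. The sizes therefore never fall below $\Lambda_0$, and Lemma 9 can be applied indefinitely. We obtain a Cantor set of initial points, all satisfying $\liminf t^{-1}\log|X(t)|\ge\lambda'$.

We show that this Cantor set has dimension one. Identify the initial arc with $J_1$, give it mass one, and divide the mass of each interval equally among its selected subintervals. For an interval of generation $n$, let $\Pi_n$ be the product of the $n$ sizes used to construct it. By Lemma 9, its mass and length are at most $C^n/\Pi_n$, and its map onto an admissible arc expands $\nu$ by at most $C^n\Pi_n$. The sizes grow exponentially, so $\Pi_n\ge e^{\alpha n(n-1)}$ for some $\alpha=\alpha(h)>0$.

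Let $\Delta$ be an interval with distinct endpoints in the Cantor set. Let $n$ be the last generation in which a single selected interval contains $\Delta$. Then $\Delta$ meets $j\ge2$ of its selected subintervals, and

$$
\frac{j-1}{C^{n+1}\Pi_{n+1}}\le|\Delta|\le\frac{C^n}{\Pi_n},\qquad
\operatorname{mass}(\Delta)\le\frac{jC^{n+1}}{\Pi_{n+1}}\le2C^{2n+2}|\Delta|.
$$

For each $\sigma>0$, the quantity $C^{2n}|\Delta|^\sigma$ is bounded independently of $n$ and $\Delta$. Thus $\operatorname{mass}(\Delta)\le C_{\sigma,h}|\Delta|^{1-\sigma}$, and the mass distribution principle gives dimension one.

The initial arcs form a two-parameter family, indexed by $(\ell,\psi)$, of parallel segments in a smooth chart. The set in the theorem is Borel and meets each segment in a set of dimension one. A Borel set whose slices over a planar set of positive area have dimension at least $q$ has dimension at least $q+2$ [13, Theorem 7.7]. This completes the proof. ∎

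### 3.3 Aperiodic switching

The radius in Theorem 2 b) has the optimal order.

**Theorem 10.** *Let $p^*>p_c$ and $\min\mathcal P_N<p^*<\max\mathcal P_N$. There is $C$ such that, for every small $\varepsilon$, some $\mathcal P_N$-valued signal of discrepancy at most $\varepsilon$ has an unbounded solution with $\langle X(0)\rangle\le C\varepsilon^{-1/2}$.*

*Proof.* Use the coordinates of (12) belonging to $p^*$ throughout. Choose $\delta>0$ such that $(b^*+c^*)s(\nu)-b^*\ge\lambda/2$ for $|\nu-\nu_*|\le2\delta$. First allow the continuous signal

$$
p=p^*+D(\nu-\nu_*)e^{-\ell}\xi\sin\theta.
$$

For fixed $D$, this changes $\dot\ell$ by $O(e^{-\ell})$, changes $\dot\psi$ by $O(1)$, and adds to $\dot\nu$ the term

$$
-\frac{25D}{2\sqrt{a^*}}(\nu-\nu_*)\xi^2\sin^2\theta+O(e^{-\ell}).
$$

One turn of $\psi$ lasts $O(e^{-\ell})$, and the average of $\xi^2\sin^2\theta$ over it is bounded away from zero. Take $D$ large, and then $\ell$ large. Over every turn starting with $\delta/4\le|\nu-\nu_*|\le\delta$, the quantity $|\nu-\nu_*|$ then decreases at mean rate at least $\delta$. Starting from $|\nu-\nu_*|\le\delta$, after unit time we have $|\nu-\nu_*|\le\delta/2$, and $\ell$ has increased by at least $\lambda/5$.

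By the equation for $\dot\theta$,

$$
p-p^*=-\frac{D}{\sqrt{a^*}}(\nu-\nu_*)e^{-2\ell}\frac{d}{dt}\cos\theta+O(e^{-2\ell}).
$$

Since $\dot\nu$ and $\dot\ell$ are bounded, integration by parts bounds the discrepancy on this unit interval by $Ce^{-2\ell}$. This is at most $\varepsilon/4$ once $e^\ell\ge C\varepsilon^{-1/2}$.

Now replace the signal on the interval by a $\mathcal P_N$-valued step function whose primitive is uniformly close to that of $p$. As in the proof of Theorem 2, the solution changes arbitrarily little. We can therefore keep the discrepancy below $\varepsilon/2$, end with $|\nu-\nu_*|\le\delta$, and gain at least $\lambda/6$ in $\ell$. Repeating this on successive unit intervals gives the required signal and solution. ∎

### 3.4 The Lü attractor

At $p^*=0.8$, formula (9) and $s_*\ge2/3$ give $\lambda\ge622/45>13.8$. Theorems 2 and 7 have the following consequence.

**Corollary 11.** *Fix any scheme (2) with $p^*=0.8$. Let $L(h)$ be the supremum of those $L$ for which every solution with $\langle X(0)\rangle\le L$ eventually stays within $\eta(h)$ of the global Lü attractor. For all small $h$,*

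$$
\frac{\kappa}{h\log(1/h)}\le L(h)\le\frac Ch.
$$

*Moreover, the initial conditions with $|X(t)|\ge e^{13t}$ for all large $t$ form a set of Hausdorff dimension three.*

This covers both periodic Lü schemes of [1], including $[1p_1,3p_2]$ with $p_1=0.2$ and $p_2=1$. Escape occurs even though the divergence $-(41-11p)/3$ is at most $-10$ at every instant. The escaping solutions constructed above start with $(y^2+z^2)^{1/2}$ of order $h^{-2}$, far from the attractor, so they are consistent with the numerical observations of [1].

## 4 Conclusion

Periodic parameter switching synthesizes the Lü dynamics for all time from a region of weighted radius $h^{-1+o(1)}$. For arbitrary signals of discrepancy $\varepsilon$, the guaranteed radius has exact order $\varepsilon^{-1/2}$. Fast periodic switching preserves dissipativity when $p^*<p_c$ and destroys it when $p^*>p_c$, whatever values and weights are used.

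Synthesis has been proved in the sense of (3); we do not claim that each switched orbit comes close to every point of the attractor. The logarithmic gap in Corollary 11, dissipativity at $p^*=p_c$, and the Lebesgue measure of the escaping set remain open.
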